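# Linear mixed models with arbitrarily endogenous covariates: optimal estimation of sequential treatment effects without conditional independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear mixed models describe how the effect of a mobile health treatment differs between individuals. Qian, Klasnja and Murphy showed that standard software remains valid with endogenous covariates if each covariate is independent of the random effects given the observed past. We determine the exact cost of dropping this assumption. Suppose that $n$ individuals are observed at $T$ time points, and that the scaled covariate vector, given its own past, has second moment at least $\kappa$ in every direction. With two or more coefficients, the minimax mean squared error for the fixed effects, and for the covariance of the random effects, is of order

$$\frac1n+\frac{(1-\kappa)^T}{T}$$

for all $n$ and $T$ and every feasible $\kappa$. Root-$n$ estimation therefore needs only logarithmically many time points, and we find the sharp constant. The estimators are explicit and require neither normality nor constant error variance. In a micro-randomized trial they also require no model for the untreated outcome. The lower bound for the fixed effects holds even in the Gaussian model with known variance components.

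## 1 Introduction

In a micro-randomized trial (MRT), each participant is randomized many times, and a short-term outcome is recorded after each randomization. Investigators want to know the average effect of treatment, how context modifies it, and how much it varies between people. A linear mixed model (LMM) addresses all three questions. The difficulty is that context is usually endogenous: it responds to earlier outcomes and treatments.

Qian, Klasnja and Murphy (2020), henceforth QKM, showed that the usual Gaussian likelihood remains correct if covariates depend on the random effects only through the observed past. This assumption concerns unobserved quantities, and their simulations show bias and poor coverage when it fails. Its plausibility and diagnosis were taken up in the published discussion (Cho et al., 2020; Linn, 2020). QKM also asked whether randomization could protect the analysis against a misspecified nuisance model.

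Here we allow arbitrary dependence of the covariates on the past and on the random effects. In place of conditional independence we assume that the covariates keep varying within an individual, which is a condition on observed variables only. We obtain three results.

1. The fixed effects and the covariance of the random effects can be estimated with a bias that is exponentially small in $T$.
2. The resulting rate is optimal, including both the base of the exponential and the polynomial factor. The proof constructs two Gaussian LMMs with different fixed effects and exactly the same distribution of observed data.
3. For treatment effects in an MRT, these conclusions hold with the untreated mean left unspecified. This gives a positive answer to the robustness question of QKM under our conditions.

Sections 1.1 and 1.2 give an example and the notation. Section 2 reviews related work. Section 3 states the main results, and Section 4 extends them to the models fitted by QKM. Section 5 discusses limitations. Proofs are in the Appendix.

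### 1.1 Motivating example: HeartSteps

HeartSteps, the trial analyzed by QKM, randomized walking suggestions five times a day for six weeks. The outcome was the log step count in the next 30 minutes, and one covariate was the log step count in the previous 30 minutes. A habitually active person will tend to have high values of both. The covariate may then carry information about the random intercept that the earlier history does not. Conditional independence excludes this possibility, and we wish to allow it.

### 1.2 Notation and definition

Individuals $i=1,\dots,n$ are independent and identically distributed, and we usually omit $i$. At time $t\le T$ we observe covariates $X_t$, a treatment $A_t\in\{0,1\}$ and then an outcome $Y_{t+1}$. The history is $H_t=(X_1,A_1,Y_2,\dots,Y_t,X_t)$. The random effects are denoted by $b$. By design, $p_t=P(A_t=1\mid H_t,b)$ is a known function of $H_t$.

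We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|V\|_q=(E|V|^q)^{1/q}$.

## 2 Issue of covariates that depend on the random effects

### 2.1 Brief overview of the likelihood approach

The model of QKM is

$$Y_{t+1}=f_0(H_t)^\top\beta_0+A_tf_1(H_t)^\top\beta_1+g_0(H_t)^\top b_0+A_tg_1(H_t)^\top b_1+\epsilon_{t+1}. \tag{1}$$

Here $b=(b_0,b_1)$ is centered Gaussian, and $\epsilon_{t+1}$ is centered Gaussian and independent of $(b,H_t,A_t)$. Their additional assumption is

$$X_t\perp b\mid H_{t-1},A_{t-1},Y_t. \tag{2}$$

Under (2), the covariate densities can be taken outside the integral over $b$. What remains is the ordinary LMM likelihood. Without (2), the integral contains unknown functions of $b$.

### 2.2 Connection to feedback in the econometric literature

Condition (2) is known in econometrics as homogeneous feedback; see the review by Bonhomme (2025). With unrestricted feedback and fixed $T$, the mean of a vector of random coefficients need not be identified (Chamberlain, 2022). Lee (2026) characterizes identified sets for the mean, variance and distribution of the coefficients. These results leave the distributions of coefficients and errors unrestricted, so they do not decide whether the Gaussian assumptions in (1) restore identification. Tang and Yu (2026) obtain identification by using strictly exogenous covariates that are conditionally independent of the coefficients.

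When $T$ grows, averages of individual estimates typically have bias of order $1/T$. Corrections such as those of Fernández-Val and Lee (2013) and Dhaene and Jochmans (2015) remove leading terms of this bias. Their guarantees require $T$ to grow as a power of $n$.

Exponential rates are known in two neighboring settings. For discrete regressors, including predetermined ones, Chernozhukov et al. (2013) give bounds on average effects whose width is governed by the probability that a regressor value is never observed. Beyhum et al. (2026) obtain exponentially small bias in nonlinear panels with a specified outcome likelihood, but exclude feedback from outcomes to covariates. We allow continuous covariates, unrestricted feedback and an unspecified likelihood together, and we prove a matching lower bound.

### 2.3 Connection to adaptively collected data

Our basic algorithm is not new. Deshpande et al. (2018) debias a regression on one adaptively collected series by making a stochastic gradient pass in reverse time. The decomposition in Lemma A.1 is theirs, and our variation assumption is a version of their exploration condition. The contraction estimate is that of the randomized Kaczmarz method (Strohmer and Vershynin, 2009).

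With one series the steps must be small to control variance. With many individuals, averaging controls the variance, so full steps can be used. We show that no estimator then has a better rate, and we extend the method to variance components.

## 3 Estimation without conditional independence

### 3.1 A variation assumption and the optimal rate

We work with the model

$$U_t=Z_t^\top B+e_t,\qquad E(e_t\mid\mathcal F_t)=0,\qquad |Z_t|\le1,\qquad t=1,\dots,T. \tag{3}$$

The pairs $(Z_t,U_t)$ are observed and $B\in\mathbb R^d$ is not. The $\sigma$-fields $\mathcal F_1\subset\dots\subset\mathcal F_{T+1}$ are such that $(B,Z_t)$ is $\mathcal F_t$-measurable and $U_t$ is $\mathcal F_{t+1}$-measurable. The targets are $\beta=EB$ and $G=\operatorname{Var}(B)$, where $G$ may be singular. Model (3) arises in two ways.

*The full LMM.* Suppose that in (1) each $g_j$ is a subvector of $f_j$. Let $F_t=(f_0(H_t),A_tf_1(H_t))$, and let $B$ be the sum of the fixed effects and the random effects, the latter padded with zeros. Then (3) holds with $\mathcal F_t=\sigma(b,H_t,A_t)$ and

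$$(Z_t,U_t)=(F_t,Y_{t+1})/\max(1,|F_t|).$$

*The treatment effect alone.* Suppose only that $0<p_t<1$ and that, for some function $B$ of $b$,

$$E(Y_{t+1}\mid b,H_t,A_t=1)-E(Y_{t+1}\mid b,H_t,A_t=0)=f_1(H_t)^\top B.$$

Following the centering idea of Robins (1994) and Boruvka et al. (2018), choose any working function $\eta_t$ and form

$$Y^*_{t+1}=\frac{A_t-p_t}{p_t(1-p_t)}\{Y_{t+1}-\eta_t(H_t)\}. \tag{4}$$

Averaging over $A_t$ gives $E(Y^*_{t+1}\mid b,H_t)=f_1(H_t)^\top B$. Hence (3) holds with $\mathcal F_t=\sigma(b,H_t)$, after scaling $(f_1(H_t),Y^*_{t+1})$ as above. The function $\eta_t$ need not be correct in any sense.

We make two assumptions. For some $\kappa\in(0,1)$ and $L>0$, and for all $t$,

$$E(Z_tZ_t^\top\mid Z_1,\dots,Z_{t-1})\succeq\kappa I, \tag{5}$$

$$E|B|^8\le L^8,\qquad E(e_t^8\mid\mathcal F_t)\le L^8. \tag{6}$$

The *variation assumption* (5) does not condition on $B$. For example, it holds when the unscaled design is $(1,X_t)$, with $X_t$ a bounded scalar whose variance given its own past is bounded away from zero. Taking traces shows that $\kappa\le1/d$.

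Let $\mathcal P$ be the class of laws satisfying (3), (5) and (6). Put $\tau=L/(1+\sqrt{d+3})$. Let $\mathcal P_N$ be the subclass in which $B\sim N(\beta,\tau^2I)$ with $|\beta|\le\tau$, and $e_t\sim N(0,\tau^2)$ independently of $\mathcal F_t$. This choice of $\tau$ ensures (6). Finally, set

$$\rho=1-\kappa,\qquad R_{n,T}=\frac1n+\frac{\rho^T}{T}.$$

Throughout, $c$ and $C$ are positive constants that depend only on $(d,\kappa,L)$ and may change from line to line.

**Theorem 1.** *Let $d\ge2$ and $0<\kappa\le1/d$. For all $n,T\ge1$,*

$$cR_{n,T}\le\inf_{\hat\beta}\sup_{\mathcal P_N}E|\hat\beta-\beta|^2\le\inf_{\hat\beta}\sup_{\mathcal P}E|\hat\beta-\beta|^2\le CR_{n,T},$$

$$cR_{n,T}\le\inf_{\hat G}\sup_{\mathcal P}E\|\hat G-G\|^2\le CR_{n,T}.$$

*The infima are over all estimators.*

In particular, a worst-case mean squared error of order $1/n$ is attainable if and only if

$$T\ge\frac{\log n-\log\log n}{\log\{1/(1-\kappa)\}}-O(1).$$

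### 3.2 Estimators and predictions

For each individual, start from the ridge estimate

$$\tilde B=\Big(I+\sum_tZ_tZ_t^\top\Big)^{-1}\sum_tZ_tU_t.$$

Fix $m\in\{1,\dots,T\}$. Let $\gamma_t=m^{-1/2}$ for $t<m$ and $\gamma_t=1$ for $t\ge m$. Sweep through the observations backward in time:

$$\theta_T=\tilde B,\qquad\theta_{t-1}=\theta_t+\gamma_tZ_t(U_t-Z_t^\top\theta_t),\qquad t=T,\dots,1. \tag{7}$$

Estimate $\beta$ by $\hat\beta=n^{-1}\sum_i\theta_{i0}$. Because the sweep runs backward, the weight it gives to $e_t$ depends only on $Z_1,\dots,Z_t$. Bias can enter only through the starting value, whose influence decays geometrically.

To estimate $G$, take $m=1$ and define

$$\Lambda_t=(I-Z_1Z_1^\top)\cdots(I-Z_{t-1}Z_{t-1}^\top)Z_t,\qquad S_t=U_t(U_t-Z_t^\top\theta_t),$$

$$M=\theta_0\theta_0^\top-\sum_t\Lambda_t\Lambda_t^\top S_t,\qquad\hat G=\frac1n\sum_iM_i-\hat\beta\hat\beta^\top.$$

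The quantity $S_t$ stands in for $e_t^2$. It is a sequential version of the leave-out variance estimate of Kline, Saggio and Sølvsten (2020). None of these estimators uses $\kappa$ or $L$.

**Theorem 2.** *Assume (3), (5) and (6), with any $d\ge1$. Let $\bar B=n^{-1}\sum_iB_i$.*

*(a) The person-specific predictions satisfy $E|\tilde B-B|^2\le C/T$.*

*(b) For every $1\le m\le T$,*

$$E|\hat\beta-\bar B|^2\le C\Big(\frac1{n\sqrt m}+\frac{\rho^{T-m+1}}T\Big).$$

*(c) For $m=1$, the estimators $\hat\beta$, $\hat G$ and $n^{-1}\sum_iS_{i1}$ have mean squared error at most $CR_{n,T}$ for $\beta$, $G$ and $Ee_1^2$, respectively.*

*(d) Suppose that $n,m\to\infty$ and $n\rho^{T-m}/T\to0$. Let $u$ be a unit vector with $u^\top Gu$ bounded away from zero, and let $\hat V$ be the sample covariance of the $\theta_{i0}$. Then $u^\top\hat Vu-u^\top Gu\to0$ in probability, and*

$$\frac{\sqrt n\,u^\top(\hat\beta-\beta)}{(u^\top\hat Vu)^{1/2}}\xrightarrow{d}N(0,1).$$

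Part (d) applies with $m=\lceil\sqrt T\rceil$ whenever $T\ge(1+\varepsilon)\log n/\log(1/\rho)$ for a fixed $\varepsilon>0$. Just above the threshold, then, the estimator is asymptotically as precise as the average of the unobserved $B_i$. The order $1/T$ in (a) is also optimal; see Appendix B.2.

### 3.3 Normality does not restore identification

**Theorem 3.** *Let $d\ge2$, $0<\kappa\le1/d$ and $T\ge1$. Fix a positive definite $G$ and $\sigma^2>0$, and put $v=\min\{\lambda_{\min}(G),\sigma^2\}$. Suppose that*

$$0<|\beta^+-\beta^-|^2\le\frac{v\kappa^3}{2592}\,\frac{(1-\kappa)^T}{T}. \tag{8}$$

*Then there are laws $P^+$ and $P^-$ satisfying (3) and (5), with the same distribution of observed data, such that under $P^\pm$*

$$B\sim N(\beta^\pm,G),\qquad e_t\sim N(0,\sigma^2)\text{ independently of }\mathcal F_t.$$

The proof follows the two posterior distributions of $B$. They remain Gaussian with a common covariance, and each $Z_t$ is chosen orthogonal to the difference of their means. Both models therefore predict every outcome in the same way. To meet (5), the difference must keep turning. Each turn lengthens it by a factor of about $\rho^{-1/2}$, and this can continue until it reaches the posterior scale $T^{-1/2}$. These two quantities account for the rate in (8).

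The same obstruction occurs in an MRT with constant randomization probability. Draw the $A_t$ as independent fair coin flips and set $Y_{t+1}=(A_t-\tfrac12)U_t$. This is model (1) with $f_0=f_1=g_0=g_1=Z_t$, $\beta_1+b_1=B$, $(\beta_0,b_0)=-(\beta_1,b_1)/2$, and independent $N(0,\sigma^2/4)$ errors. Transformation (4) with $\eta_t=0$ returns $U_t$. Thus the treatment effect $\beta_1$ can be unidentified when every assumption of QKM other than (2) holds.

## 4 Covariates that have only fixed effects

Time trends and unbounded lagged outcomes may violate (5). When such covariates have no random coefficient, an ordinary rank condition can be used for them instead. Consider

$$U_t=Z_t^\top B+W_t^\top\alpha+e_t, \tag{9}$$

where $Z_t$, $B$ and $e_t$ satisfy the conditions in (3), (5) and (6). The vector $W_t\in\mathbb R^k$ is observed and $\mathcal F_t$-measurable, with $\|W_t\|_4\le Lt$.

Let $\theta_t(a)$ be the sweep applied to $U_t-W_t^\top a$, with every $\gamma_t=1$ and starting value zero. Fix $t_0<T$. For $t\le t_0$, choose observed $\mathcal F_t$-measurable instruments $K_t\in\mathbb R^k$ with $\|K_t\|_4\le L$. In the spirit of the forward deviations of Arellano and Bover (1995), define

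$$\psi(a)=\sum_{t\le t_0}K_t\{U_t-W_t^\top a-Z_t^\top\theta_t(a)\}.$$

This function is affine, and $D=-\partial\psi/\partial a^\top$ is observed. Let $\hat\alpha$ solve $\sum_i\psi_i(a)=0$, and set $\hat\beta=n^{-1}\sum_i\theta_{i0}(\hat\alpha)$.

**Proposition 4.** *Let $n\to\infty$ with $t_0$ fixed.*

*(a) If the smallest singular value of $ED$ is bounded away from zero, then*

$$|\hat\alpha-\alpha|+|\hat\beta-\beta|=O_p(n^{-1/2}+\rho^{T/2}).$$

*(b) Suppose that $Z_t=(1,A_t)^\top/\sqrt2$, that $\mathcal F_t=\sigma(B,H_t,A_t)$, and that $p_t$ is bounded away from $0$ and $1$. Start the sweep instead from*

$$\theta_{T-1}(a)=\{E(Z_TZ_T^\top\mid H_T)\}^{-1}Z_T(U_T-W_T^\top a).$$

*For every fixed $T\ge2$ for which the resulting $ED$ is nonsingular, the error is $O_p(n^{-1/2})$.*

In QKM's HeartSteps model, $Z_t=(1,A_tI_t)^\top/\sqrt2$, where $I_t$ indicates availability for treatment. Condition (5) holds if the probability of being available, given past deliveries, is bounded away from zero.

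Part (b) covers their third simulation model, in which standard software is biased. There $W_t$ is proportional to $X_t(1,A_t)^\top$. Use only the first two time points, with $K_1=X_1(1,A_1)^\top$. Then $ED$ is a positive multiple of

$$\sum_{j=0}^1E\{X_1(X_1-X_2)\mid A_1=j\}\,(1,j)^\top(1,j).$$

At their parameter values, $EX_1^2=5$ and $E(X_1X_2\mid A_1=j)=6.5+1.5j$. The two coefficients are $-1.5$ and $-3$, so $ED$ is nonsingular. All four fixed effects are therefore estimated at the root-$n$ rate.

## 5 Discussion

Conditional independence can be replaced by an observable variation condition and a logarithmic number of time points. Theorem 1 shows that this requirement on $T$ cannot be weakened. When (2) and the Gaussian model are credible, the likelihood analysis of QKM still has the advantage of needing neither requirement.

The sweep also gives a guarantee when (5) fails. With full steps and starting value zero, identity (A.1) bounds the bias of $u^\top\hat\beta$ by $L\|r_T\|_2$. The vector $r_T$ is computed from the observed design. Let $\kappa_t$ be the smallest eigenvalue of the left side of (5). The proof of Lemma A.1 shows that $|r_t|^2\exp(\sum_{j\le t}\kappa_j)$ is a supermartingale, so for every $x>0$,

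$$E|r_T|^2\le e^{-x}+P\Big(\sum_t\kappa_t<x\Big).$$

Our lower bounds are worst-case statements and require $d\ge2$. Particular designs can be easier, as Proposition 4(b) shows. The lower bound for $G$ is proved over $\mathcal P$, not over its Gaussian subclass. We have not optimized the constants or studied numerical performance.

## Appendix A. Upper bounds

### A.1 Two lemmas

Fix $s\in\{0,\dots,T\}$ and a vector $u$ with $|u|\le1$ that is a function of $Z_1,\dots,Z_s$. Define

$$r_s=u,\qquad\lambda_t=\gamma_tZ_t^\top r_{t-1},\qquad r_t=r_{t-1}-\lambda_tZ_t\quad(t>s),\qquad N=\sum_{t>s}\lambda_te_t.$$

**Lemma A.1.** *For any starting value $\theta_T$,*

$$u^\top(\theta_s-B)=N+r_T^\top(\theta_T-B),\qquad E(N\mid\mathcal F_{s+1})=0. \tag{A.1}$$

*Moreover, for $t>s$,*

$$\lambda_t^2\le\gamma_t(|r_{t-1}|^2-|r_t|^2),\qquad E(|r_t|^2\mid Z_1,\dots,Z_s)\le\prod_{j=s+1}^t(1-\kappa\gamma_j). \tag{A.2}$$

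*If every $\gamma_t=1$, then $\|\lambda_t\|_q\le\rho^{(t-s-1)/q}$ for $q\ge2$, and $\|N\|_8\le C$.*

*Proof.* The recursion in (7) gives

$$\theta_{t-1}-B=(I-\gamma_tZ_tZ_t^\top)(\theta_t-B)+\gamma_tZ_te_t.$$

Hence $r_{t-1}^\top(\theta_{t-1}-B)=r_t^\top(\theta_t-B)+\lambda_te_t$. Summing over $t$ proves the identity. Each $\lambda_t$ is bounded and $\mathcal F_t$-measurable, which gives the conditional mean of $N$.

Since $\gamma_t|Z_t|^2\le1$,

$$|r_{t-1}|^2-|r_t|^2=\gamma_t(2-\gamma_t|Z_t|^2)(Z_t^\top r_{t-1})^2\ge\gamma_t(Z_t^\top r_{t-1})^2.$$

This proves the first part of (A.2). The second follows by conditioning on $Z_1,\dots,Z_{t-1}$, applying (5), and iterating.

For full steps, $|\lambda_t|\le|r_{t-1}|\le1$, so $E|\lambda_t|^q\le E|r_{t-1}|^2\le\rho^{t-s-1}$. By (6), $\|N\|_8\le L\sum_t\|\lambda_t\|_8\le C$. ∎

Below, $\lambda_t$, $r_t$ and $N$ refer to $s=0$ and a fixed unit vector $u$. A superscript $(s)$ refers to the construction started at time $s\ge1$ from $u=Z_s$.

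**Lemma A.2.** $\|\tilde B-B\|_4\le CT^{-1/2}$.

*Proof.* Let $\Gamma=\sum_tZ_tZ_t^\top$. Then

$$\tilde B-B=(I+\Gamma)^{-1}\Big(\sum_tZ_te_t-B\Big).$$

Burkholder's inequality implies that martingale differences $x_t$ satisfy $\|\sum_tx_t\|_8\le C(\sum_t\|x_t\|_8^2)^{1/2}$. The second factor therefore has $L^8$ norm at most $C\sqrt T$.

Each entry of $\Gamma-\sum_tE(Z_tZ_t^\top\mid Z_1,\dots,Z_{t-1})$ is a sum of martingale differences bounded by $2$. If $\lambda_{\min}(\Gamma)<\kappa T/2$, some entry exceeds $\kappa T/(2d)$ in absolute value. By the Azuma–Hoeffding inequality, this has probability at most $2d^2\exp\{-\kappa^2T/(32d^2)\}$. Since $\|(I+\Gamma)^{-1}\|\le1$ always, its $L^8$ norm is at most $C/T$. Hölder's inequality completes the proof. ∎

### A.2 Proof of Theorem 2

Part (a) follows from Lemma A.2.

*Part (b).* Put $\chi=r_T^\top(\tilde B-B)$, so that $u^\top(\theta_0-B)=N+\chi$. By the two lemmas,

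$$|E\,u^\top(\theta_0-B)|^2\le E|r_T|^2\,E|\tilde B-B|^2\le C\rho^{T-m+1}/T. \tag{A.3}$$

Sum the first inequality in (A.2) separately over $t<m$ and $t\ge m$. This gives

$$E\sum_t\lambda_t^2\le m^{-1/2}+E|r_{m-1}|^2\le m^{-1/2}+e^{-\kappa(m-1)/\sqrt m}\le Cm^{-1/2}.$$

Since $EN^2\le L^2E\sum_t\lambda_t^2$ and $E\chi^2\le C/T$, summing over a basis of vectors $u$ yields

$$E|\theta_0-B|^2\le Cm^{-1/2}. \tag{A.4}$$

The vectors $\theta_{i0}-B_i$ are independent and identically distributed, so (A.3) and (A.4) prove (b).

*Part (c).* Let $m=1$. The claim for $\hat\beta$ follows from (b) and $E|\bar B-\beta|^2\le L^2/n$.

We next bound the bias of $M$. Martingale orthogonality gives

$$E(u^\top B+N)^2=E(u^\top B)^2+\sum_tE(\lambda_t^2e_t^2).$$

Also $u^\top\theta_0=u^\top B+N+\chi$, and

$$|E\{\chi(2u^\top B+2N+\chi)\}|\le\|r_T\|_2\,\|\tilde B-B\|_4\,\|2u^\top B+2N+\chi\|_4\le C\rho^{T/2}T^{-1/2}.$$

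Applying (A.1) at time $t$ gives

$$S_t=U_t\{e_t-N^{(t)}-r_T^{(t)\top}(\tilde B-B)\}. \tag{A.5}$$

Now $E(\lambda_t^2U_te_t)=E(\lambda_t^2e_t^2)$. Moreover $E(\lambda_t^2U_tN^{(t)})=0$, because $\lambda_t^2U_t$ is $\mathcal F_{t+1}$-measurable.

For the last term of (A.5), condition on $Z_1,\dots,Z_t$. Jensen's inequality, (A.2) and $|\lambda_t|\le1$ give

$$E\big(|\lambda_t|^{16/5}|r_T^{(t)}|^{8/5}\big)\le E(\lambda_t^2)\,\rho^{4(T-t)/5}\le\rho^{t-1+4(T-t)/5}.$$

Hölder's inequality with exponents $8/5$, $8$ and $4$ then gives

$$\big|E\{\lambda_t^2U_t\,r_T^{(t)\top}(\tilde B-B)\}\big|\le CT^{-1/2}\rho^{(T-1)/2+(t-1)/8}.$$

The sum over $t$ is geometric. Combining these bounds,

$$|E(u^\top Mu)-E(u^\top B)^2|\le C\rho^{T/2}T^{-1/2}.$$

For the variance, the lemmas give $\|u^\top\theta_0\|_4\le C$, and with (A.5) they give $\|S_t\|_{8/3}\le C$. Therefore

$$\|u^\top Mu\|_2\le C+C\sum_t\|\lambda_t\|_8\le C.$$

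By polarization, $n^{-1}\sum_iM_i$ estimates $E(BB^\top)$ with mean squared error at most $CR_{n,T}$.

Bounded fourth moments of $\theta_0$ and (A.3) give $E|\hat\beta-\beta|^4\le CR_{n,T}^2$. Hence $E\|\hat\beta\hat\beta^\top-\beta\beta^\top\|^2\le CR_{n,T}$, which proves the claim for $\hat G$.

Finally, $S_1$ has bounded variance, and (A.5) gives

$$|ES_1-Ee_1^2|\le\|U_1\|_4\,\|r_T^{(1)}\|_2\,\|\tilde B-B\|_4\le C\rho^{T/2}T^{-1/2}.$$

*Part (d).* By (b), $\sqrt n(\hat\beta-\bar B)\to0$ in probability. By (6), Lyapunov's central limit theorem applies to $u^\top\bar B$, and the sample variance of the $u^\top B_i$ is consistent for $u^\top Gu$. By (A.4), the sample standard deviations of the $u^\top B_i$ and the $u^\top\theta_{i0}$ differ by $o_p(1)$. ∎

### A.3 Proof of Proposition 4

Constants here may also depend on $t_0$ and $k$. At $a=\alpha$, Lemma A.1 applies with starting value zero and gives

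$$\psi(\alpha)=\sum_{s\le t_0}K_s\{e_s-N^{(s)}+r_T^{(s)\top}B\}.$$

This vector is bounded in $L^2$, and

$$|E\psi(\alpha)|\le\sum_{s\le t_0}\|K_s\|_4\,\|r_T^{(s)}\|_2\,\|B\|_4\le C\rho^{T/2}.$$

Likewise, $\theta_0(\alpha)$ is bounded in $L^2$ and $|E\theta_0(\alpha)-\beta|\le C\rho^{T/2}$.

The telescoping argument of Lemma A.1 also gives

$$Z_s^\top\theta_s(a)=\sum_{t>s}\lambda_t^{(s)}(U_t-W_t^\top a).$$

For $s\le t_0$, the derivative in $a$ has $L^2$ norm at most $\sum_{t>s}\rho^{(t-s-1)/4}Lt\le C$. The same bound holds for $u^\top\theta_0(a)$. Thus $D$ is bounded in $L^{4/3}$, uniformly in $T$, and its sample mean satisfies $\bar D-ED=o_p(1)$. With probability tending to one,

$$\hat\alpha-\alpha=\bar D^{-1}\,n^{-1}\sum_i\psi_i(\alpha),$$

which is $O_p(n^{-1/2}+\rho^{T/2})$. Substitution into the affine function $n^{-1}\sum_i\theta_{i0}(a)$ proves (a).

In (b), randomization gives $E\{\theta_{T-1}(\alpha)-B\mid B,H_T\}=0$, and $\theta_{T-1}(\alpha)$ has a finite fourth moment. Apply (A.1) with $T-1$ in place of $T$. The instruments and the vectors $r_{T-1}$ and $r_{T-1}^{(s)}$ are functions of $H_T$, so every remainder has mean zero. Hence $E\psi(\alpha)=0$ and $E\theta_0(\alpha)=\beta$ exactly. The preceding argument now gives the root-$n$ rate. ∎

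## Appendix B. Lower bounds

### B.1 Proof of Theorem 3

**Step 1: a coupling of two standard normal variables.** Let $\phi$ and $\Phi$ be the standard normal density and distribution function. A Metropolis step of size $h\in(0,1]$ from $x$ proposes $x'=x+h$ or $x'=x-h$ with equal probability. It moves to $x'$ with probability $\min\{1,\phi(x')/\phi(x)\}$ and otherwise stays at $x$.

This step is reversible for $\phi$. If its input is standard normal, the input and output therefore form an exchangeable pair. Call its law $Q_h$. The probability of a move is

$$\pi(h)=\int\min\{\phi(x),\phi(x+h)\}\,dx=2\Phi(-h/2)\ge1-h/2\ge\frac1{1+h}.$$

**Step 2: constants.** Define

$$h_t=\frac\kappa6\,\rho^{(T-t)/3},\qquad\Pi_t=\prod_{j\le t}(1-h_j).$$

Since $1-\rho^{1/3}\ge\kappa/3$, we have $\sum_th_t\le1/2$, and so $\Pi_t\ge1/2$.

Choose $\vartheta_t\in(0,\pi/2)$ with $\sin^2\vartheta_t=\kappa/\pi(h_t)$. This is possible because $\kappa\le1/2\le\rho$, which also gives

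$$\cos^2\vartheta_t\ge1-\kappa(1+h_t)\ge\rho(1-h_t)\ge\tfrac14,\qquad\tan^2\vartheta_t\le3. \tag{B.1}$$

**Step 3: the induction hypothesis.** Under $P^\pm$, draw $B\sim N(\beta^\pm,G)$ once and for all. We will construct covariates $X_t$ that include $Z_t$ as a component. Write $O_t=(X_1,U_1,\dots,X_t,U_t)$ and $\mathcal F_t=\sigma(B,O_{t-1},X_t)$, with $\mathcal F_{T+1}=\sigma(B,O_T)$. We maintain three properties.

(i) $O_t$ has the same law under $P^+$ and $P^-$.

(ii) There are functions $\mu_t^+,\mu_t^-,\Sigma_t$ of $O_t$, with $\Sigma_t$ positive definite, such that $B\mid O_t\sim N(\mu_t^\pm,\Sigma_t)$ under $P^\pm$.

(iii) With $\delta_t=\mu_t^+-\mu_t^-$,

$$0<|\delta_t|^2\le\frac{|\delta_0|^2}{\rho^t\Pi_t},\qquad\|\Sigma_t^{-1}\|\le\frac{t+1}{v\Pi_t}.$$

They hold at $t=0$ with $\mu_0^\pm=\beta^\pm$ and $\Sigma_0=G$. Suppose they hold at $t-1$, and omit that subscript. Put

$$\omega=\frac{\delta}{|\delta|},\qquad\zeta=\frac{|\delta|\tan\vartheta_t}{h_t}.$$

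By (iii), (B.1) and (8),

$$\zeta^2\|\Sigma^{-1}\|\le\frac{12T|\delta_0|^2}{v\rho^{t-1}h_t^2}\le\frac{\kappa^3\rho^{T-t+1}}{216h_t^2}\le h_t<1. \tag{B.2}$$

**Step 4: the next covariate.** Given $O_{t-1}$, draw $w$ uniformly from the unit sphere of $\omega^\perp$, independently of $B$. Under $P^\pm$, next draw

$$\xi^\pm\mid B,O_{t-1},w\ \sim\ N\big(\zeta w^\top\Sigma^{-1}(B-\mu^\pm),\ 1-\zeta^2w^\top\Sigma^{-1}w\big).$$

The variance is positive by (B.2). Obtain the other variable, $\xi^\mp$, by a Metropolis step of size $h_t$ from $\xi^\pm$, using fresh randomness.

Under $P^\pm$ and given $(O_{t-1},w)$, the pair $(B,\xi^\pm)$ is jointly Gaussian. The variable $\xi^\pm$ is standard normal, and $\operatorname{Cov}(B,\xi^\pm)=\zeta w$. By exchangeability, $(\xi^+,\xi^-)$ therefore has law $Q_{h_t}$ under both models, independently of $(O_{t-1},w)$.

The Metropolis step carries no further information about $B$. Hence, under $P^\pm$,

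$$B\mid O_{t-1},w,\xi^+,\xi^-\sim N(\nu^\pm,\Omega),\qquad\nu^\pm=\mu^\pm+\zeta\xi^\pm w,\qquad\Omega=\Sigma-\zeta^2ww^\top.$$

Let $J=(\xi^+-\xi^-)/h_t$, which takes values in $\{-1,0,1\}$. Then

$$\nu^+-\nu^-=|\delta|\,(\omega+J\tan\vartheta_t\,w).$$

Define

$$Z_t=\cos(J\vartheta_t)\,w-\sin(J\vartheta_t)\,\omega,\qquad X_t=(w,\xi^+,\xi^-,Z_t).$$

We have $|Z_t|=1$ and

$$Z_t^\top(\nu^+-\nu^-)=0. \tag{B.3}$$

Given $O_{t-1}$, the vector $w$ has mean zero and is independent of $J$. Also $E\sin^2(J\vartheta_t)=\pi(h_t)\sin^2\vartheta_t=\kappa$. Consequently,

$$E(Z_tZ_t^\top\mid O_{t-1})=\kappa\,\omega\omega^\top+\frac{1-\kappa}{d-1}(I-\omega\omega^\top)\succeq\kappa I,$$

where the inequality uses $\kappa\le1/d$. The tower property gives (5).

**Step 5: the next outcome.** Set $U_t=Z_t^\top B+e_t$, where $e_t\sim N(0,\sigma^2)$ is independent of everything drawn so far. Given $(O_{t-1},X_t)$, its law under $P^\pm$ is

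$$N(Z_t^\top\nu^\pm,\ Z_t^\top\Omega Z_t+\sigma^2).$$

By (B.3), these two laws coincide. Together with Step 4, this proves (i). Gaussian conditioning proves (ii), with

$$\mu_t^\pm=\nu^\pm+\frac{\Omega Z_t(U_t-Z_t^\top\nu^\pm)}{Z_t^\top\Omega Z_t+\sigma^2},\qquad\Sigma_t^{-1}=\Omega^{-1}+\sigma^{-2}Z_tZ_t^\top.$$

Again by (B.3), the two means receive the same increment. Thus $\delta_t=\nu^+-\nu^-$, and (B.1) gives

$$0<|\delta|^2\le|\delta_t|^2\le\frac{|\delta|^2}{\cos^2\vartheta_t}\le\frac{|\delta|^2}{\rho(1-h_t)}.$$

By (B.2), $\lambda_{\min}(\Omega)\ge(1-h_t)\lambda_{\min}(\Sigma)$. Hence

$$\|\Sigma_t^{-1}\|\le\frac{\|\Sigma^{-1}\|}{1-h_t}+\frac1v\le\frac{t+1}{v\Pi_t}.$$

This proves (iii) and completes the induction. Property (i) at $t=T$ proves the theorem. ∎

### B.2 Proof of Theorem 1

The upper bounds are Theorem 2(c). For the lower bounds we use Le Cam's two-point argument. Suppose a scalar parameter takes values $x^+$ and $x^-$ under two sample distributions whose total variation distance is at most $1/2$. Any estimator $\hat x$ satisfies

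$$(\hat x-x^+)^2+(\hat x-x^-)^2\ge(x^+-x^-)^2/2.$$

Integrating against the minimum of the two distributions shows that one of the two risks is at least $(x^+-x^-)^2/8$.

Fix a unit vector $u$. We use two pairs of laws in $\mathcal P_N$, each with $\beta^\pm=\pm\Delta u$.

1. Theorem 3 supplies a pair with identical sample distributions and $\Delta^2=\tau^2\kappa^3\rho^T/(10368\,T)$.

2. Let the $Z_t$ be independent and uniform on the unit sphere, independently of $B$ and the errors. Take $\Delta^2=\tau^2/(4n)$. The Kullback–Leibler divergence between the two laws of $(B_1,\dots,B_n)$ is $1/2$. The data have the same conditional law given these variables. By Pinsker's inequality, the sample distributions are within total variation distance $1/2$.

The larger of the two values of $\Delta^2$ is at least $cR_{n,T}$. This proves the lower bound for $\beta$.

For $G$, fix $P^0\in\mathcal P_N$ with $\beta=\tau u$. In either pair, replace $P^\pm$ by $(P^\pm+P^0)/2$. These mixtures belong to $\mathcal P$: include the component label in $\mathcal F_1$, and obtain (5) by conditioning on that label first.

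The total variation distance between samples does not increase. Indeed, mixing amounts to replacing each individual, independently with probability $1/2$, by a draw from $P^0$. Under the mixtures,

$$u^\top Gu=\tau^2+(\tau\mp\Delta)^2/4.$$

These values differ by $\tau\Delta$, which proves the lower bound for $G$. ∎

Under either law in the second pair, the posterior covariance of $B$ is $\tau^2(I+\sum_tZ_tZ_t^\top)^{-1}\succeq\tau^2I/(T+1)$. Thus no predictor improves on the order $1/T$ in Theorem 2(a), even when all population parameters are known.
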